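\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Sym}{\operatorname{Sym}}
\begin{document}

\title{Algebraic Independence of the Forward and Backward Lyapunov Spectra
in Hamiltonian Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Local Lyapunov exponents can be measured along a Hamiltonian trajectory in either
direction of time. Hoover and Hoover's simulations showed that the two spectra differ
and suggested that they are not closely related. Here we prove that {\it no algebraic
law relates them}. The result holds for any number $N\ge3$ of particles, in two or
three dimensions, linked into a cluster by embedded-atom, Lennard-Jones, Morse, or
spring forces. Along almost every trajectory, and on arbitrarily short time intervals,
the forward and backward exponents of the unstable directions satisfy no polynomial
identity, even one whose coefficients depend on the coordinates, momenta, and forces.
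We treat [1] converged offset vectors; [2] arbitrarily oriented offset vectors, for
which the first and last exponents in the two time directions are four independent
functions; [3] the weights which identify the ``important'' particles. A separate
argument establishes the symmetry breaking for the one-body cell model. The many-body
proof determines the differential Galois group of the reduced linearized motion: it is
the full symplectic group. Neither ergodicity nor a large-system limit is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out how general, and how complete, the time-symmetry breaking of
Lyapunov instability is. This symmetry breaking has been proposed as a microscopic
Arrow of Time, to be compared with that of the Second Law of Thermodynamics. Hoover and
Hoover\cite{b1} followed exactly the same trajectories forward and backward, for a
soft-disk cell model and for colliding crystallites. They found different local
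exponents and different ``important'' particles in the two directions. The first and
last exponents, forward and backward, appeared to be four different measures of chaos.
They asked how these observations are related to entropy production.

Later simulations of drops and shockwaves confirmed the effect\cite{b2,b3}. Bosetti,
Posch, Dellago, and Hoover\cite{b4}, and Posch\cite{b5}, set out the symmetries of local
exponents. Covariant exponents have a time-reversal symmetry, while computed
Gram-Schmidt exponents lack it. Hofmann and Merker\cite{b6} proved that suitably defined
local exponents pair exactly {\it within} one time direction. Ke and Wang\cite{b7}
recently explained a related forward-adjoint asymmetry in wall turbulence. To our
knowledge the evidence that the two spectra of an interacting many-body system differ
has remained numerical. Plots of two different curves also leave open the possibility
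of a hidden relation between them. We prove the difference and exclude all algebraic
relations.

The particles have unit mass, with $H=H_0+V(q)$ and $H_0=\sum p^2/2$. We write
$z=(q,p)$, and $X_F$ for the Hamiltonian vector field of a function $F$. An {\it offset
vector} $\delta(t)=(\delta q,\delta p)$ is a solution of the linearized motion
equations. Any two of them have a constant symplectic product,
$$
\omega(\delta,\delta')=\delta q\cdot\delta p'-\delta p\cdot\delta q' \ .
$$
A subspace ${\cal E}$ with basis $\{\delta_1,\dots,\delta_j\}$ has the volume growth
rate
$$
\Lambda[{\cal E}](t)=(d/dt)\ln|\,\delta_1\wedge\dots\wedge\delta_j\,| \ ,
$$
with the usual length, $|\delta|^2=\delta q^2+\delta p^2$. Gram-Schmidt
orthonormalization\cite{b8} leaves the spans of the first $j$ vectors unchanged.
Reversing the momenta leaves lengths unchanged. Thus the forward vectors
$\{\delta^f\}$ and the backward vectors $\{\delta^b\}$ can both be viewed as solutions
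along the primary trajectory. The local exponents at the configuration $q(t)$ are
given by
\begin{equation}
\sum_{i\le j}\lambda^f_i=+\Lambda[\,{\rm span}(\delta^f_1,\dots,\delta^f_j)\,]\ ;\qquad
\sum_{i\le j}\lambda^b_i=-\Lambda[\,{\rm span}(\delta^b_1,\dots,\delta^b_j)\,]\ .
\label{sums}
\end{equation}

Several of our tools come from the study of integrability. Ziglin, and Morales-Ruiz and
Ramis\cite{b9}, obtained obstructions to integrability from the monodromy and Galois
groups of the linearized motion along {\it special} solutions. Maciejewski, Przybylska,
and Combot\cite{b10} applied that method to the gravitational many-body problem. We
need the whole group, along {\it almost every} solution. Our expansion about free
flight goes back to Bruns\cite{b11}. Integrals around loops in complex time are used as
obstructions by Yagasaki and Motonaga\cite{b12}. Casale and Davy\cite{b13} study the
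passage between generic and particular Galois groupoids. The generation of a symplectic
algebra by transvections is familiar from Picard-Lefschetz theory\cite{b14}.

We begin in Section II with the cell model, where an elementary argument suffices.
Section III describes the many-body models and states the main theorem. Its proof
occupies the next three Sections. Section IV treats a family of two-body flows. Section
V shows that these flows govern the high-speed limit of the actual dynamics. Section VI
returns to individual trajectories and their exponents. Section VII relates the results
to irreversibility and lists their limitations.

\section{Symmetry Breaking in the One-Body Cell Model}

In the cell model\cite{b1} a disk moves through a square lattice of fixed scatterers,
with spacing 2 and pair potential $\phi(r<1)=(1-r^2)^4$. Free flights alternate with
collisions, each involving one scatterer. We fix an energy $0<E<1$; Reference 1 uses
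$E=1/2$. On a chaotic trajectory the converged vectors $\delta^f_1$ and $\delta^b_1$
are the unstable and stable directions. They conserve the energy and have a nonzero
symplectic product. Only those two properties are needed.

\medskip\noindent{\bf Theorem 1.} {\it For almost every trajectory with energy $E$, and
any two offset vectors with $\delta H=0$ and $\omega(\delta^f_1,\delta^b_1)\ne0$, the
equality $\lambda^f_1(t)=\lambda^b_1(t)$ holds at most at isolated instants within each
flight and each collision.}\medskip

By Equation (\ref{sums}) the difference of the exponents is
$$
\lambda^f_1-\lambda^b_1=(d/dt)\ln\big(\,|\delta^f_1|\,|\delta^b_1|\,\big)\ .
$$
It is analytic within a flight or a collision. Suppose its zeros are not isolated. Then
$|\delta^f_1|\,|\delta^b_1|$ is constant, and remains so along the analytic
continuation of that part of the motion.

In a flight $\delta(t)=\delta(0)+t(\delta p,0)$. The two squared lengths are
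polynomials with a constant nonzero product, so each is constant. Both vectors then have
$\delta p=0$, and $\omega=0$, a contradiction.

A collision continues as central-force motion with $(1-r^2)^4$ extended to all $r$.
Apart from grazing, its angular momentum obeys $J^2<2E$. The effective potential
$J^2/2r^2+(1-r^2)^4$ decreases for $r<1$ and has an increasing derivative for $r>1$.
So $r$ oscillates between two simple turning points, both positive. The radial period
$T(E,J)$ and the angle $\Theta(E,J)$ swept out in one period are analytic. Because
$\Theta$ has the sign of $J$, it is not constant, and $\partial\Theta/\partial J$
vanishes for at most countably many $J$. Almost every trajectory avoids these values in
all of its collisions.

The motion through a time $nT$ is a rotation through $n\Theta$. Differentiating this
statement with respect to the initial point gives
$$
|\delta(nT)|=|\,\delta(0)+n(\delta\Theta\,X_J-\delta T\,X_H)\,|\ .
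$$
Again the squared lengths are polynomials, now in $n$, and must be constant. The vectors
$X_J$ and $X_H$ are independent because the orbit is not circular. Hence
$\delta\Theta=0$ for both offset vectors. With $\delta H=0$ this gives $\delta J=0$.
Both vectors therefore lie in the plane spanned by $X_H$ and $X_J$, on which
$\omega=0$. This contradiction proves Theorem 1.

\section{Colliding Crystallites and Other Many-Body Clusters}

Consider $N\ge3$ particles in $d=2$ or $3$ dimensions, in the center-of-mass frame and
without boundaries. Cutoffs divide configuration space into finitely many regions,
according to which pairs are within range. We assume that $V$ is twice continuously
differentiable across the cutoffs. Within each region we take $V$ to be a real entire
function of the distances $\{r_{ij}\}$, possibly divided by a monomial in them. This
expression has an expansion in homogeneous terms,
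$$
V(\eta q)=\sum_{n\ge n_0}\eta^nV_n(q)\ .
$$
We call the region {\it admissible} if there is an exponent
$\alpha\in\{1,3,5,\dots\}\cup\{-6,-8,-10,\dots\}$ such that the $V_n$ with $n<\alpha$
are polynomials in $q$, and
\begin{equation}
V_\alpha={\rm polynomial}+\sum_{(ij)\in\Gamma}c_{ij}r_{ij}^\alpha\ ,\qquad c_{ij}\ne0\ ,
\label{adm}
\end{equation}
where $\Gamma$ is a {\it connected} graph on all $N$ particles. This is a condition on
the formula for $V$. The particles need not come close together.

With a connected interaction graph, Lennard-Jones forces are admissible, with
$\alpha=-12$. So are Morse forces and springs of nonzero rest length, with $\alpha=1$.
The crystallites of Reference 1 combine a polynomial core potential with the
embedded-atom energy $\sum_i(\rho_i-1)^2/2$. The density $\rho_i$ is a sum of Lucy
weights of range $h=3.5$:
$$
w(r<h)=w_0[\,1-6(r/h)^2+8(r/h)^3-3(r/h)^4\,]\ ;\qquad w_0=5/\pi h^2\ .
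$$
Let $n_i$ count the particles within range of Particle $i$, including itself. The first
term which is not a polynomial in $q$ is
$$
V_3=(8w_0/h^3)\sum_{(ij)\ {\rm in\ range}}[\,w_0(n_i+n_j)-2\,]\,r_{ij}^3\ .
$$
No coefficient vanishes, because $w_0$ is irrational. Thus the 14-, 74-, and
800-particle models are all admissible, from first contact and for as long as the drop
stays connected.

Of the $D=2dN$ offset directions, some only reflect conservation laws. Let ${\cal T}$
contain the offsets which leave the center of mass, momentum, energy, and angular
momentum $J$ unchanged. At almost every phase point its $\omega$-null directions form
the plane ${\cal N}$ spanned by $X_H$ and $X_{J^2}$. The {\it reduced space}
$$
Q={\cal T}/{\cal N}\ ,\qquad \dim Q=2m\ ,\qquad m=d(N-2)\ ,
$$
is symplectic. For 14 particles in the plane $m=24$ and $D=56$.

By a {\it phase function} we mean a rational function of the coordinates, the momenta,
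the distances, and $V$ with all of its derivatives. Along a trajectory segment the phase
functions, with complex coefficients, form a field $K$ of functions of time. Functions
are {\it algebraically independent} over $K$ if they satisfy no nonzero polynomial
equation with coefficients in $K$. Finally, the importance of Particle $i$ to an offset
vector is its share of the squared length,
$$
I_i[\delta]=(\delta q_i^2+\delta p_i^2)/|\delta|^2\ .
$$

\medskip\noindent{\bf Theorem 2.} {\it For almost every trajectory, in the sense of
phase volume, the following hold on every time interval spent within an admissible
region.

[1] Let $\delta^f_1,\dots,\delta^f_k,\delta^b_1,\dots,\delta^b_l$ lie in ${\cal T}$ and
be linearly independent modulo ${\cal N}$. Let $\omega$ vanish between any two of the
forward vectors and between any two of the backward vectors. Then
$\lambda^f_1,\dots,\lambda^f_k,\lambda^b_1,\dots,\lambda^b_l$ are algebraically
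independent over $K$.

[2] For almost every choice of the two complete sets of $D$ initial offset vectors, the
$2m$ exponents $\lambda^f_1,\dots,\lambda^f_m,\lambda^b_1,\dots,\lambda^b_m$ are
algebraically independent over $K$. So are the four exponents
$\lambda^f_1,\lambda^f_D,\lambda^b_1,\lambda^b_D$.

[3] If $N\ge4$, and $\delta^f_1,\delta^b_1\in{\cal T}$ are linearly independent modulo
${\cal N}$, then $I_i[\delta^f_1]$ and $I_j[\delta^b_1]$ are algebraically independent
over $K$ for every $i$ and $j$.}\medskip

All of these functions are analytic within the interval. So any proposed relation, such
as $\lambda^f_i=\pm\lambda^b_j$, can hold only at isolated instants.

Parts [1] and [3] cover the fully converged vectors of a bounded chaotic trajectory. By
Oseledec's theorem\cite{b15} the forward vectors with positive mean exponents span
solutions which vanish exponentially as $t\to-\infty$. The corresponding backward
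solutions vanish as $t\to+\infty$. The variations of the conserved quantities, and the
symplectic products within each set, are constant and must therefore be zero. Linear
independence follows from the Oseledec splitting, as ${\cal N}$ belongs to the exponent
zero. Part [2] covers finite calculations with randomly oriented initial vectors,
transients included.

\section{Free Flight and Two-Body Rotations}

The proof consists in showing that the linearized motion preserves no algebraic
structure on $Q$ beyond $\omega$. We test for structure using families $S(z)$ of complex
subspaces of the symmetric powers $\Sym^kQ(z)$, $k\ge1$. Such a family is {\it trivial}
if it is zero or the whole space. In this Section and the next, phase space means that
of the center-of-mass frame.

We represent $S$ by its preimage, which lies between
${\cal N}\cdot\Sym^{k-1}{\cal T}$ and $\Sym^k{\cal T}$. In Cartesian components this
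preimage is locally the graph of a matrix $Z(z)$. The flow of a Hamiltonian $F$
preserves it precisely when a matrix Riccati equation holds:
\begin{equation}
{\cal D}_F(Z)\equiv X_F\cdot\nabla Z+{\cal B}_F(Z)=0\ .
\label{ric}
\end{equation}
Here ${\cal B}_F$ is a polynomial of degree at most two in $Z$, with coefficients linear
in the Hessian of $F$. We call the gradient and Hessian of $F$ its {\it jet}. At each
point Equation (\ref{ric}) is a {\it linear} condition on the jet.

Let $Q_0$ be the reduced space for free flight, $H=H_0$. For each pair define
$$
q_{ij}=(q_i-q_j)/\sqrt2\ ;\quad p_{ij}=(p_i-p_j)/\sqrt2\ ;\quad
e_{ij}=p_{ij}^2\ ;\quad f_{ij}=|q_{ij}\wedge p_{ij}|\ ;
$$
$$
g_{ij}=f_{ij}^{\alpha+1}e_{ij}^\kappa\ ;\qquad \kappa=-(\alpha+2)/2\ .
$$
Our exponents satisfy $\alpha(\alpha+1)\ne0$ and $\kappa(\kappa-1)\ne0$. The functions
$e,f,g$ have zero Poisson brackets with $H_0$ and $J$, so their flows act on $Q_0$. For
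any function $F$ with that property, $[F]$ denotes the class of $X_F$ in the
complexified $Q_0$.

\medskip\noindent{\bf Lemma 1.} {\it An analytic family $S(z)\subset\Sym^kQ_0(z)$,
defined on an open set and preserved by the flows of $g_{ij}$ for all
$(ij)\in\Gamma$, is trivial.}\medskip

We may shrink the open set so that the generic conditions met below all hold. The proof
has four steps.

{\it Passing from the graph to all pairs.} Take adjacent edges $(12)$ and $(23)$. The
flow $R_\theta$ of $f_{12}$ rotates $q_{12}$ and $p_{12}$ through the angle $\theta$ in
their own plane. It fixes the pair's center-of-mass variables and the other particles.
In particular $R_\pi$ exchanges Particles 1 and 2. The flow $\Sigma_s$ of $e_{12}$ adds
$2sp_{12}$ to $q_{12}$. These flows commute, and the flow of $g_{12}$ is
$$
\Phi_t=R_{t\nu}\Sigma_{t\mu}\ ;\qquad
\nu=\nu_{12}=\partial g_{12}/\partial f_{12}\ne0\ ;\qquad
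\mu=\partial g_{12}/\partial e_{12}\ .
$$
As $\Phi_t$ is a canonical map preserving $S$, the function $g_{23}\circ\Phi_t$
satisfies (\ref{ric}) for small $t$. Fix $z$ and introduce the maps
$$
\Psi_{t,\theta}(z')=R_{\theta+t[\nu(z')-\nu(z)]}\,\Sigma_{t\mu(z')}\,z'\ .
$$
The jet of $g_{23}\circ\Psi_{t,\theta}$ at $z$, divided by the value of that function,
is rational in $t$ and $e^{i\theta}$. This is because $g_{23}$ is a product of powers of
the polynomials $f_{23}^2$ and $e_{23}$. The jet satisfies the linear condition
(\ref{ric}) when $\theta=t\nu(z)$. Since $t$ and $e^{i\nu t}$ are algebraically
independent, it does so identically. Setting $t=0$, we find that {\it the normalized jet
of $g_{23}\circ R_\theta$ satisfies (\ref{ric}) for every complex $\theta$ at which it
is defined}.

The choice $\theta=\pi$ shows that $g_{13}$ preserves $S$. Because $\Gamma$ is
connected, repetition gives the same conclusion for every pair. The italicized statement
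then holds for any three particles.

{\it Finding transvections.} Call a subspace of $Q_0(z)$ {\it good} if, for each of its
vectors $y$, the linear map $y^2:\delta\mapsto\omega(y,\delta)y$ preserves $S(z)$ as a
Lie-algebra element. The commutator of $x^2$ and $y^2$ is $\omega(x,y)$ times the
symmetrized product $xy$, up to a nonzero numerical factor. Suppose two good subspaces
are not $\omega$-orthogonal. Then $xy$ preserves $S(z)$ for a dense set of pairs $(x,y)$
taken from them, and so for all pairs. Hence {\it the sum of two non-orthogonal good
subspaces is good}.

With $c=(p_1+p_2)/2-p_3$, consider
$$
\ell_\theta\equiv e_{23}\circ R_\theta
=A-(c\cdot R_\theta p_{12})/\sqrt2=A-B\cos(\theta-\theta_0)\ ;\qquad
A=(e_{13}+e_{23})/2\ .
$$
Generically $A>B>0$, and there are simple zeros at
$$
\theta_\pm(z)=\theta_0\pm i\,{\rm arccosh}(A/B)\ .
$$
At such a zero the rotated $p_{23}$ is a nonzero complex null vector, and the rotated
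$f_{23}^2$ equals $-(q_{23}\cdot p_{23})^2$. This is generically nonzero, since moving
Particle 3 changes $q_{23}$ without changing $p_{23}$.

Multiply the normalized jet of $g_{23}\circ R_\theta$ by $\ell_\theta^2$ and let
$\theta\to\theta_\pm(z)$. The gradient tends to zero. The Hessian tends to
$\kappa(\kappa-1)\,d\ell_\theta\otimes d\ell_\theta$, where $d\ell_\theta$ is a nonzero
multiple of $d\theta_\pm$. This limit satisfies (\ref{ric}). Therefore the lines spanned
by $[\theta_+]$ and by $[\theta_-]$ are good, at every point.

{\it Joining the good subspaces.} The flow $\Phi_t$ carries good subspaces into good
subspaces, and $\theta_\pm\circ\Phi_t=\theta_\pm-t\nu$. So the lines spanned by
$[\theta_\pm]-t[\nu]$ are good too. Along the flow generated by $\nu$, both
$\theta_\pm$ change at the rate
$$
-\partial\nu/\partial f_{12}=-\alpha(\alpha+1)f_{12}^{\alpha-1}e_{12}^\kappa\ne0\ .
$$
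Thus $[\theta_\pm]$ are not orthogonal to $[\nu]$. The rule for sums shows that the two
planes spanned by $[\theta_\pm]$ and $[\nu]$ are good, and then that
$$
W_{12,3}={\rm span}\big(\,[\theta_+],\,[\theta_-],\,[\nu_{12}]\,\big)
$$
is good. It contains $[\theta_0]$ and $[A/B]$. It therefore contains $[e_{13}/e_{23}]$,
as $e_{13}/e_{23}=\ell_\pi/\ell_0$.

For any other particle $n$, the space $W_{12,n}$ contains $[\nu_{12}]$ and so is not
orthogonal to $W_{12,3}$. Neither is $W_{23,1}$: the flow of $\nu_{23}$ fixes $e_{23}$
and generically changes $e_{13}$. These two kinds of link connect all the $W_{ij,n}$.
Their sum $W$ is good.

{\it Showing that $W$ is everything.} The space $W$ contains the classes of all the
ratios of the $\{e_{ij}\}$. Since $\sum_{i<j}e_{ij}=NH_0$ and $[H_0]=0$, it contains
every $[e_{ij}]$. From $[\nu_{ij}]$ we then get $[f_{ij}]$. From $[A]$, $[A/B]$, and
$[\theta_0]$ we get every $[\ell_\theta]$.

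Let $\delta\in{\cal T}$ be orthogonal to $W$, so that
$\delta e_{ij}=\delta f_{ij}=\delta\ell_\theta=0$ for all pairs and triples. The
velocities are $N$ points in general position, with their mean and all their separations
fixed to first order. So $\delta p$ is an infinitesimal rotation. Subtract that rotation
of the whole system, making $\delta p=0$.

Let $b$ be the part of $q_{12}$ perpendicular to $p_{12}$. We have
$p_{12}\cdot\delta b=0$. Because $f_{12}=|b||p_{12}|$, we also have $b\cdot\delta b=0$.
Because $R_{\pi/2}p_{12}=\pm|p_{12}|\,b/|b|$, the condition $\delta\ell_{\pi/2}=0$ gives
$c\cdot\delta b=0$. Generically $p_{12}$, $b$, and $c$ span the $d$ space directions, so
$\delta b=0$. The same holds for every pair:
$$
\delta q_i-\delta q_j=t_{ij}(p_i-p_j)\ .
$$
Summing around triangles, whose velocities are not collinear, shows that all the
$t_{ij}$ are equal. The original $\delta$ is thus a rotation plus a multiple of
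$X_{H_0}$. Such vectors are orthogonal to ${\cal T}$, so $\delta\in{\cal N}$.

Hence $W=Q_0$, and $S(z)$ is preserved by the whole symplectic Lie algebra. That algebra
acts irreducibly on each symmetric power, and Lemma 1 follows.

\section{Fast Trajectories and Complex Collisions}

Fix an admissible expression for $V$, extended to all configurations without coincident
particles. Let ${\cal R}$ be the complex algebra generated by $q$, $p$, the
$r_{ij}^{\pm1}$, and $V$ with its derivatives. Its elements are analytic on a connected
set, so it has a field of fractions. Let ${\cal F}$ be the algebraic closure of that
field. The partial derivatives extend uniquely to ${\cal F}$.

\medskip\noindent{\bf Lemma 2.} {\it Every subspace $S\subset\Sym^kQ$ defined over
${\cal F}$ and invariant under $H$ is trivial.}\medskip

We substitute $(\eta q,\,p/\epsilon)$ for $(q,p)$, and scale the offsets in the same
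way. After a rescaling of time the Hamiltonian becomes
$$
H_0+\epsilon^2V(\eta q)\ .
$$
Each element of ${\cal R}$ becomes a Laurent series in $\epsilon$ and $\eta$ whose
coefficients are {\it algebraic} functions of $z$. By the Newton-Puiseux theorem this
embedding extends to ${\cal F}$. The images are formal fractional-power series in
$\epsilon$, whose coefficients are such series in $\eta$, with algebraic functions of
$z$ as coefficients. The embedding respects differentiation, with the chain-rule
factors. No convergence is needed.

Write the scaled $S$ as a graph, using the Pl\"ucker coordinate of lowest order, first
in $\epsilon$ and then in $\eta$. Then
$$
Z=Z_0+({\rm positive\ powers\ of\ }\epsilon)\ ;\qquad
Z_0=Z_{00}+({\rm positive\ powers\ of\ }\eta)\ .
$$
The limit preserves dimensions and inclusions, and ${\cal T}$ and ${\cal N}$ tend to
their free-flight counterparts. So $Z_{00}$ defines a family
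$S_{00}\subset\Sym^kQ_0$ with the dimension of $S$. We will show that the $g_{ij}$
preserve it.

Pull the scaled $S$ back by the free flight $q\to q+\sigma p$, and call its matrix
$Z(\sigma)$. The same graph coordinates remain valid, since the matrix to be inverted is
the identity at $\sigma=0$. The series coefficients of $Z(\sigma)$ are algebraic in
$(\sigma,z)$. The pulled-back family is invariant under
$H_0+\epsilon^2V(\eta(q+\sigma p))$, so that
$$
\partial_\sigma Z(\sigma)={\cal D}_{H_0}(Z(\sigma))
=-\epsilon^2\sum_n\eta^n\,{\cal D}_{V_n(q+\sigma p)}(Z(\sigma))\ .
$$
At order $\epsilon^0$ this says that $Z_0$ is independent of $\sigma$. At order
$\epsilon^2$ the right-hand side involves only $Z_0$. Now take the coefficient of
$\epsilon^2\eta^\alpha$. Terms with $n>\alpha$ do not contribute, and those with
$n<\alpha$ give polynomials in $\sigma$. From (\ref{adm}),
\begin{equation}
\partial_\sigma Y(\sigma)=({\rm polynomial\ in\ }\sigma)
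-\sum_{(ij)\in\Gamma}c_{ij}\,{\cal D}_{r_{ij}(q+\sigma p)^\alpha}(Z_{00})\ ,
\label{period}
\end{equation}
where $Y$ is algebraic. We choose analytic branches of these finitely many algebraic
functions near a generic real $z$.

An algebraic function has only finitely many branches. The right-hand side of
(\ref{period}) must therefore integrate to zero around any loop in the complex $\sigma$
plane along which it is single-valued. Otherwise repeated circuits would give infinitely
many values of $Y$.

Along the free flight,
$$
r_{ij}^2=2[\,(f_{ij}^2/e_{ij})+e_{ij}(\sigma-\sigma_{ij})^2\,]\ ,
$$
with $\sigma_{ij}$ the time of closest approach. Each pair has two complex collision
times, $\sigma_{ij}\pm if_{ij}/e_{ij}$, and generically all these times are distinct.
For odd positive $\alpha$ take a simple loop enclosing both collision times of one pair.
For even negative $\alpha$ enclose just one. In either case exclude those of the other
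pairs. Only the chosen pair contributes, and
$$
\oint r_{ij}^\alpha\,d\sigma=2^{\alpha/2}\,g_{ij}\oint(1+u^2)^{\alpha/2}du\ .
$$
For odd $\alpha$ the last integral is $\pm2\pi i\binom{\alpha/2}{(\alpha+1)/2}$. For
even $\alpha$ it is, up to sign, the positive integral along the real axis. Neither
vanishes.

The loop integral commutes with derivatives with respect to $z$, and ${\cal D}_F$ is
linear in $F$. Thus ${\cal D}_{g_{ij}}(Z_{00})=0$ for every edge of $\Gamma$. By Lemma 1,
$S_{00}$ is trivial. Having the same dimension, so is $S$. This proves Lemma 2.

\section{Independence of the Forward and Backward Spectra}

We first transfer Lemma 2 to individual trajectories.

\medskip\noindent{\bf Lemma 3.} {\it For almost every initial point $z$, no
$\Sym^kQ$ has a nontrivial subspace which is defined over the field $K$ of that
trajectory and is invariant along it.}\medskip

Such a subspace has a nonzero Pl\"ucker vector $P$ whose components are elements of
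${\cal R}$ evaluated along the trajectory. The algebra ${\cal R}$ has countable
dimension. So it suffices to treat one $k$, one nontrivial dimension, and one
finite-dimensional space of candidates $P_a$, depending linearly on a list of complex
numbers $a$.

The requirements are that $P_a$ be decomposable, that its subspace lie between
${\cal N}\cdot\Sym^{k-1}{\cal T}$ and $\Sym^k{\cal T}$, and that its Lie derivative be
parallel to $P_a$. They are expressed by the vanishing, along the trajectory, of finitely
many polynomials $C_i\in{\cal R}[a]$. Let $\mathfrak a\subset{\cal F}[a]$ be the ideal
generated by all the derivatives $X_H^jC_i$, with $a$ held fixed.

The elements of $\mathfrak a$ of bounded degree form a subspace closed under $X_H$. The
derivative of a member of its reduced echelon basis has zeros in all the pivot
positions, and so vanishes. Hence $\mathfrak a$ is generated by polynomials with
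coefficients in the field of $X_H$-constants of ${\cal F}$. That field is algebraically
closed, so the constant zeros of $\mathfrak a$ are Zariski dense among all its zeros. A
constant zero with $P_a\ne0$ would contradict Lemma 2. So $P_a$ vanishes at every zero
of $\mathfrak a$.

By Hilbert's Nullstellensatz a power of each component of $P_a$ belongs to
$\mathfrak a$. This membership is a linear problem over the fraction field of
${\cal R}$. Clearing denominators gives a nonzero $\Delta\in{\cal R}$ such that $\Delta$
times each of these powers is a combination of the $X_H^jC_i$ with coefficients in
${\cal R}[a]$. If $\Delta(z)\ne0$, the requirements then force $P_a$ to vanish along the
trajectory. The zero sets of the countably many analytic functions $\Delta$ have measure
zero, which proves Lemma 3.

Now adjoin to $K$ the components of all $D$ independent offset vectors, as analytic
functions near $t=0$. Let $G$ be the group of automorphisms of this larger field which
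fix $K$ and commute with $d/dt$. It is the differential Galois group, and acts linearly
on the complex space of solutions. We use two standard facts\cite{b16}. First, $G$ is a
linear algebraic group. Second, in any subquotient of a tensor power of the solution
space, the $G$-invariant subspaces correspond exactly to the invariant subspaces defined
over $K$.

\medskip\noindent{\bf Lemma 4.} {\it For almost every initial point there is a real
subspace $U$, with ${\cal T}={\cal N}\oplus U$, such that $G$ contains all the
transvections
$$
\tau_s:\ \delta\mapsto\delta+s\,\omega(y,\delta)\,y\ ,\qquad y\in U\ ,\ s\ {\rm real}\ ,
$$
acting on the full $D$-dimensional solution space.}\medskip

The group fixes the constants $\omega(\delta,\delta')$ and the variations of the
conserved quantities. It also fixes $X_H$ and $X_{J^2}$, whose components lie in $K$. So
it acts symplectically on $Q$. By Lemma 3 it acts irreducibly on every $\Sym^kQ$. The
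Lie algebra of its image is an invariant subspace of $\mathfrak{sp}(Q)\simeq\Sym^2Q$,
and is either zero or everything. It is not zero, since a finite group has no
irreducible representations of arbitrarily large dimension. Thus {\it $G$ maps onto the
full symplectic group of $Q$}.

The motion equations are real, so $G$ is stable under complex conjugation. By Levi's
theorem its real Lie algebra contains a subalgebra mapping isomorphically onto the real
$\mathfrak{sp}(Q)$. Apart from $Q$, all composition factors of the solution space are
trivial. They come from ${\cal N}$, the conserved quantities, and the uniform motion of
the center of mass. By Weyl's complete-reducibility theorem the subalgebra therefore
acts as $\mathfrak{sp}(U)$ on a complement $U$ of ${\cal N}$ in ${\cal T}$, and as zero
on the $\omega$-complement of $U$. Exponentiating its elements $y^2$ proves Lemma 4.

\medskip\noindent{\bf Lemma 5.} {\it Let ${\cal E}_1,\dots,{\cal E}_n$ be real subspaces
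of solutions. Suppose that for each $j$ there is a vector $y_j\in U$, not in
${\cal E}_j$, which is $\omega$-orthogonal to ${\cal E}_1,\dots,{\cal E}_{j-1}$ but not
to ${\cal E}_j$. Then $\Lambda[{\cal E}_1],\dots,\Lambda[{\cal E}_n]$ are algebraically
independent over $K$.}\medskip

Suppose that $\Lambda[{\cal E}_j]$ is algebraic over the field generated by $K$ and the
earlier rates. The transvections along $y=y_j$ fix that field. So
$\Lambda[\tau_s{\cal E}_j]$ is always one of finitely many functions. By continuity it
is independent of $s$.

Choose a basis of ${\cal E}_j$ consisting of a vector $u$ with $\omega(y,u)=1$, and
vectors orthogonal to $y$ with exterior product $\xi$. The squared volumes
$$
M_s(t)=|\,\xi\wedge(u+sy)\,|^2=\tau_s(M_0)
$$
all have the same logarithmic time derivative. Hence $M_s=\gamma(s)M_0$, with $\gamma$
independent of time. Because the $\tau_s$ form a group of automorphisms fixing the
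constants,
$$
\gamma(s+s')=\gamma(s)\gamma(s')\ .
$$
But $\gamma$ is a polynomial of degree exactly two, as $|\xi\wedge y|^2>0$. No such
polynomial obeys this equation, and Lemma 5 follows.

We can now prove Theorem 2. The exceptional initial points of the finitely many
admissible expressions form a set of measure zero. By Liouville's Theorem almost every
trajectory avoids that set at all rational times. Every time interval contains a
rational time, which we take as $t=0$.

For Part [1], the functionals $\omega(\,\cdot\,,\delta)$ of the $k+l$ given vectors are
linearly independent on $U$. Choose vectors $y_j\in U$ dual to them. List the nested
forward spans and then the nested backward spans as ${\cal E}_1,\dots,{\cal E}_{k+l}$.
The orthogonality conditions of Lemma 5 hold. Also $y_j\notin{\cal E}_j$, because
$\omega$ vanishes on ${\cal E}_j$ while $y_j$ is not orthogonal to it. Equation
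(\ref{sums}) converts the independence of the rates into that of the exponents.

For Part [2], use the first $m$ forward and first $m$ backward vectors. The existence of
their dual basis $\{y_j\}$ in $U$, and the conditions $y_j\notin{\cal E}_j$, fail only
on an algebraic subset of the initial choices. That subset is proper, since the
conditions hold for the two halves of a symplectic basis of $U$. It therefore has
measure zero.

For the last exponent, let $v$ be a nonzero solution $\omega$-orthogonal to
$\delta_1,\dots,\delta_{D-1}$. Conservation of phase volume and of $\omega$ makes
$|\delta_1\wedge\dots\wedge\delta_{D-1}|$ a constant multiple of $|v|$. So, up to sign,
the four extreme exponents are the growth rates of $\delta^f_1$, $v^f$, $\delta^b_1$,
and $v^b$. Lemma 5 applies if these vectors define independent functionals on $U$. The
only constraints on them are $\omega(\delta^f_1,v^f)=\omega(\delta^b_1,v^b)=0$. As
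$m\ge2$, two vectors from each half of a symplectic basis satisfy both the constraints
and the independence condition. Again the exceptional choices form a proper algebraic
subset.

For Part [3], by symmetry it suffices to show that $I_j[\delta^b_1]$ is not algebraic
over the field generated by $K$ and the components of $\delta^f_1$. Suppose it is. Let
$\Pi$ be the hyperplane of $U$ orthogonal to $\delta^f_1$. For $y\in\Pi$ not orthogonal
to $\delta^b_1$, the finiteness argument of Lemma 5 shows that $I_j[\delta^b_1+sy]$ is
independent of $s$. Letting $s\to\infty$, and using continuity in $y$, we get
$I_j[y]=I_j[\delta^b_1]$ for all nonzero $y\in\Pi$.

For $N\ge4$ the dimension $2m-1$ of $\Pi$ exceeds $2d$. So at each time some nonzero
$y\in\Pi$ has no component on Particle $j$. It follows that all of $\Pi$ has no such
component, at any time. This property is preserved by $G$, and so extends to all of $U$.
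The offsets which fix the center of mass, the momentum, and Particle $j$ form a space of
dimension $2d(N-2)=\dim U$. That space would then equal $U$. But it contains offsets
which change the energy, namely opposite changes in the momenta of two other particles
along their relative velocity. This contradiction completes the proof of Theorem 2.

\section{Conclusion and Summary}

The difference between the forward and backward local spectra is a property of almost
every motion of the clusters considered here. It requires no shock, no coalescence, and
no minimum observation time. Three particles are enough. Even given the coordinates, the
momenta, and all the backward exponents of the unstable directions, no algebraic formula
yields any one of the corresponding forward exponents. Nor does one yield a particle's
forward importance from its backward importance.

The results also reconcile exact pairing with its observed failure. If the vector $v$ of
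Section VI is parallel to $\delta_1$, as it is for a symplectic frame, then
$\lambda_1+\lambda_D$ vanishes for all time\cite{b5,b6}. For almost every other choice
of initial vectors it vanishes only at isolated instants, however small it may become.
The four measures of chaos distinguished in Reference 1 are then algebraically
independent.

Theorem 2 restricts the possible connections with the Second Law. No nonconstant
polynomial in the exponents of Part [1], or in either list of Part [2], can equal a phase
function over a time interval. In particular it cannot equal an instantaneous entropy
production built rationally from coordinates, momenta, and forces. A connection must
involve something more, such as averaging or a limit. The independence also holds for
almost every trajectory drawn from an equilibrium ensemble. So only the {\it size} and
{\it pattern} of the asymmetry can measure the departure from equilibrium.

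Our theorems do not estimate that size, or locate the important particles. They do not
establish that the mean exponents are positive. Theorem 2 concerns connected clusters
without boundaries, and leaves out the approach of the crystallites before contact. The
cold inversion-symmetric initial states of Reference 1 form a set of measure zero, so it
applies to almost every perturbation of them rather than to those exact states. A
quantitative theory of the asymmetry during coalescence remains to be found.

\end{document}
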